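\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lp}{\mathcal L^{\vec u}_+}
\newcommand{\Lm}{\mathcal L^{\vec u}_-}

\begin{document}
\title{A resolvent approach to the generating function of the higher order Airy point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Tracy--Widom type formula of Cafasso and Tarricone, which links the higher order Airy point processes to a vector-valued Painlev\'e II hierarchy. It uses the resolvent of one scalar kernel, integration by parts and products of two formal series, and no Riemann--Hilbert problem. The boundary condition comes with an error bound, which also fixes its meaning near the zeros of the higher order Airy functions.
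\end{abstract}

\section{Introduction}

For an integer $n\ge1$, the $n$-th Airy function and its kernel are
\begin{equation}\label{def:Ai}
\Ai_n(x):=\frac1\pi\int_0^\infty\cos\Big(\frac{\lambda^{2n+1}}{2n+1}+x\lambda\Big)\dd\lambda,
\qquad
K_n(x,y):=\int_0^\infty\Ai_n(x+s)\Ai_n(y+s)\,\dd s.
\end{equation}
There is a determinantal point process on $\R$ with correlation kernel $K_n$ \cite[Appendix A]{CCG}. It appears as an edge limit for the momenta of fermions in flat traps \cite{LMS} and for multicritical random partitions \cite{BBW}. Given $+\infty=x_0>x_1>\dots>x_k>-\infty$ and $\alpha_1,\dots,\alpha_k\in[0,1)$, write $\#_{A_j}$ for the number of points in $A_j:=(x_j,x_{j-1})$. The generating function of these numbers is
\begin{equation}\label{def:F}
F_n(\vec x,\vec\alpha):=\mathbb E\Big[\prod_{j=1}^k(1-\alpha_j)^{\#_{A_j}}\Big].
\end{equation}

For $n=1$, it was expressed through Painlev\'e II equations by Tracy and Widom \cite{TW} when $k=1$, and by Claeys and Doeraene \cite{CD} for any $k$. For $k=1$ and any $n$, Le Doussal, Majumdar and Schehr \cite{LMS} used the resolvent method of \cite{TW} to derive a first order system for the gap probability. They checked by computation, for individual values of $n$, that it reduces to the Painlev\'e II hierarchy. Krajenbrink \cite{Kr} extended this system to more general determinants. The link with the hierarchy for all $n$ was proved by Riemann--Hilbert methods: in \cite{CCG} for $k=1$, in \cite{BCT} for smooth weights, and by Cafasso and Tarricone \cite{CT} for \eqref{def:F}. Here we prove the theorem of \cite{CT} by passing directly from the first order system to the hierarchy, for all $n$ and $k$ at once.

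The hierarchy is defined as follows. Let $\mathcal R$ be the ring of complex polynomials in the indeterminates $D^mu_j$ ($m\ge0$, $1\le j\le k$), with its derivation $D$. For $f\in D(\mathcal R)$, let $D^{-1}f$ be the primitive of $f$ that has no constant term. On functions of $t$, $D$ stands for $\dd/\dd t$. We set $\vec u:=(u_1,\dots,u_k)^\top$ and
\[
\langle\vec v,\vec w\rangle:=\vec v^\top\vec w,\qquad
\{\vec v,\vec w\}:=\vec v\vec w^\top+\vec w\vec v^\top,\qquad
[\vec v,\vec w]:=\vec v\vec w^\top-\vec w\vec v^\top .
\]

\begin{definition}[\cite{CT}]
For $\vec v\in\mathcal R^k$, and whenever the primitives exist in $\mathcal R$,
\[
\Lp\vec v:=\ii D\vec v-\ii\big(D^{-1}\{\vec u,\vec v\}\big)\vec u-2\ii\big(D^{-1}\langle\vec u,\vec v\rangle\big)\vec u,
\qquad
\Lm\vec v:=\ii D\vec v+\ii\big(D^{-1}[\vec u,\vec v]\big)\vec u .
\]
\end{definition}

Throughout, $\alpha_{k+1}:=0$ and
\[
\beta_j:=\alpha_j-\alpha_{j+1},\qquad X:=\mathrm{diag}(x_1,\dots,x_k),\qquad M_n(s):=\sup_{y\ge s}|\Ai_n(y)| .
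\]

\begin{theorem}\label{thm:main}
The expression $(\Lp\Lm)^n\vec u$ is well defined in $\mathcal R^k$, and
\begin{equation}\label{eq:TW}
F_n(\vec x,\vec\alpha)=\exp\Big(-\int_0^\infty t\,\langle\vec u(t),\vec u(t)\rangle\,\dd t\Big),
\end{equation}
where $\vec u(t)=\vec u(n,\vec x+t,\vec\alpha)$ is a smooth solution, on the whole real line, of
\begin{equation}\label{eq:PII}
\big(\Lp\Lm\big)^n\vec u=-(X+t)\vec u .
\end{equation}
The entry $u_j$ is real if $\beta_j>0$ and purely imaginary if $\beta_j<0$. For every $\eta>0$,
\begin{equation}\label{eq:error}
u_j(t)=\sqrt{\beta_j}\,\Big(\Ai_n(t+x_j)+\mathcal O\big(\e^{-\eta t}M_n(t+x_j)\big)\Big),\qquad t\to+\infty .
\end{equation}
In particular,
\begin{equation}\label{eq:ratio}
u_j(t)=\sqrt{\beta_j}\,\Ai_n(t+x_j)\big(1+o(1)\big),\qquad t\to+\infty .
\end{equation}
This holds without restriction if $n=1$. If $n\ge2$, it holds away from the zeros of $\Ai_n$, namely on any set where $|\Ai_n(t+x_j)|\ge\e^{-Ct}M_n(t+x_j)$ for some constant $C$.
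\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{CT}, without the hypothesis $\alpha_j\neq\alpha_{j+1}$ and with the error bound \eqref{eq:error} added. In \cite{CT}, formula \eqref{eq:ratio} is written with no mention of zeros. For $n\ge2$, however, $\Ai_n$ oscillates at $+\infty$, and the zeros have to be avoided: Remark \ref{rem:zeros} shows that \eqref{eq:ratio} can fail at them. The bound \eqref{eq:error} holds for all large $t$.
\end{remark}

\begin{remark}
The ingredients of the proof have the following sources. The resolvent calculus is that of \cite{TW}. For $k=1$, the system \eqref{eq:system} is the one in \cite{LMS}, where it is also closed by means of the Airy equation, and the identity $c=1+\tr S$ of Section \ref{sec:3} encodes the conserved quantities of \cite{Kr}. The action of recursion operators on products of eigenfunctions goes back to \cite{AKNS}. Obtaining differential polynomials from a quadratic relation is an idea of \cite{GD}, and \cite{CT} applies it to the square of a Lax matrix. What we add is the observation that the closing relation, in the form \eqref{eq:closure}, is a single coefficient of such a product. This replaces the conjugation to an integrable operator, the Riemann--Hilbert problem, the analysis of the compatibility equations and the small norm argument of \cite{CT}.
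\end{remark}

Section \ref{sec:2} constructs $\vec u$ from a resolvent and derives the first order system. Section \ref{sec:3}, which does not involve Airy functions, relates this system to the operators $\mathcal L^{\vec u}_\pm$. In Section \ref{sec:4} we compute the logarithmic derivative of $F_n$ and deduce Theorem \ref{thm:main}.

\section{$F_n(\vec x,\vec\alpha)$ and the associated resolvent}\label{sec:2}

Let $\psi(\lambda):=\lambda^{2n+1}/(2n+1)+x\lambda$. By Cauchy's theorem, $2\pi\Ai_n(x)=\int_{\R+\ii\eta}\e^{\ii\psi(\lambda)}\dd\lambda$ for any $\eta>0$. At $\lambda=s+\ii\eta$ the integrand has modulus $\exp(-\eta x-\eta s^{2n}+\mathcal O(1+s^{2n-2}))$, so we may differentiate under the integral sign. Since $(\lambda^{2n}+x)\e^{\ii\psi}$ is a $\lambda$-derivative, we get
\begin{equation}\label{eq:Airy}
(-1)^n\Ai_n^{(2n)}(x)+x\Ai_n(x)=0,\qquad \Ai_n^{(m)}(x)=\mathcal O(\e^{-\eta x})\quad\text{for all } m\ge0,\ \eta>0 .
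\end{equation}
Call a smooth function of $x,y\ge0$ and $t\in\R$ \emph{rapidly decreasing} if it and all its derivatives are $\mathcal O(\e^{-\eta(x+y+t)})$ for every $\eta>0$, uniformly for $t$ bounded below. We use the same term for functions of $(x,t)$, or of $t$ alone, omitting the absent variables. Put
\[
\vec\phi(s):=\big(\sqrt{\beta_j}\,\Ai_n(s+x_j)\big)_{j=1}^k,\qquad
G(x,y;t):=\int_t^\infty\langle\vec\phi(x+s),\vec\phi(y+s)\rangle\,\dd s .
\]
Both $\vec\phi(x+t)$ and $G$ are rapidly decreasing. The kernel $G$ is real and symmetric, and
\begin{equation}\label{eq:dG}
\partial_tG=(\partial_x+\partial_y)G=-\langle\vec\phi(x+t),\vec\phi(y+t)\rangle .
\end{equation}
Let $\G$ be the operator on $L^2(0,\infty)$ with kernel $G(x,y;t)$. It is an integral over $s>t$ of operators of rank at most $k$. Hence it is smooth in $t$ in trace norm, and it decays exponentially in that norm as $t\to+\infty$, as do its derivatives.

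\begin{proposition}\label{prop:det}
For all $t\in\R$ we have $\det(\I-\G)=F_n(\vec x+t,\vec\alpha)>0$.
\end{proposition}

\begin{proof}
Let $J:=(x_k+t,\infty)$ and let $\mathbb B:L^2(0,\infty)\to L^2(J)$ be the Hilbert--Schmidt operator with kernel $\Ai_n(s+y)$. On $L^2(J)$, the kernel $K_n$ defines the trace class operator $\mathbb B\mathbb B^\top$. Set
\[
\sigma:=\sum_j\alpha_j\chi_{A_j+t}=\sum_j\beta_j\chi_{(x_j+t,\infty)}\quad\text{(almost everywhere)}.
\]
The standard formula for the generating function of a determinantal process \cite[Theorem 2]{So} reads $F_n(\vec x+t,\vec\alpha)=\det(\I-\sigma\mathbb B\mathbb B^\top)$; it extends from bounded intervals to $J$ by truncation. This determinant equals $\det(\I-\mathbb B^\top\sigma\mathbb B)$, and $\mathbb B^\top\sigma\mathbb B=\G$. Finally, the expected number of points in $J$ is $\tr\mathbb B\mathbb B^\top<\infty$ and all $\alpha_j<1$. So the product in \eqref{def:F} is almost surely positive.
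\end{proof}

Thus $(\I-\G)^{-1}$ exists, and it is bounded together with its $t$-derivatives for $t$ bounded below. Define
\[
\vec Q(\cdot\,;t):=(\I-\G)^{-1}\vec\phi(\cdot+t),\qquad R(\cdot,y;t):=(\I-\G)^{-1}G(\cdot,y;t),
\]
so that $R$ is the real symmetric kernel of $(\I-\G)^{-1}-\I$. Writing $(\I-\G)^{-1}=\I+\G(\I-\G)^{-1}$ and using the Cauchy--Schwarz inequality, we see that $\vec Q$ and $R$ are rapidly decreasing. This justifies all the differentiations and integrations by parts below. The function in Theorem \ref{thm:main} is
\begin{equation}\label{def:u}
\vec u(t):=\vec Q(0;t)=\vec\phi(t)+\int_0^\infty R(0,y;t)\,\vec\phi(y+t)\,\dd y .
\end{equation}
It depends on $\vec x$ and $t$ only through $\vec x+t$.

\begin{lemma}\label{lem:system}
The functions $\vec q_m(t):=\partial_x^m\vec Q(0;t)$ and $r_m(t):=\partial_x^mR(0,0;t)$, $m\ge0$, satisfy
\begin{equation}\label{eq:system}
\vec q_0=\vec u,\qquad D\vec q_m=\vec q_{m+1}-r_m\vec u,\qquad Dr_m=-\langle\vec u,\vec q_m\rangle,
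\end{equation}
and
\begin{equation}\label{eq:closure}
\vec q_{2n}-\sum_{\ell=0}^{2n-1}(-1)^\ell r_\ell\,\vec q_{2n-1-\ell}=(-1)^{n+1}(X+t)\vec u .
\end{equation}
\end{lemma}

\begin{proof}
We apply two differential operators that annihilate $\vec\phi(x+t)$ to the equation
\begin{equation}\label{eq:Q}
\vec Q(x;t)=\vec\phi(x+t)+\int_0^\infty G(x,y;t)\,\vec Q(y;t)\,\dd y .
\end{equation}

The first is $\partial_t-\partial_x$. By \eqref{eq:dG} we have $(\partial_t-\partial_x)G=\partial_yG$, so one integration by parts gives $(\I-\G)(\partial_t-\partial_x)\vec Q=-G(\cdot,0;t)\vec u$. Also, $\partial_t(\I-\G)^{-1}=(\I-\G)^{-1}(\partial_t\G)(\I-\G)^{-1}$, with $\partial_t\G$ given by \eqref{eq:dG}. Therefore
\begin{equation}\label{eq:dQ}
\partial_t\vec Q(x;t)=\partial_x\vec Q(x;t)-R(x,0;t)\vec u,\qquad
\partial_tR(x,y;t)=-\langle\vec Q(x;t),\vec Q(y;t)\rangle .
\end{equation}
Taking $m$ derivatives in $x$ at $x=y=0$ proves \eqref{eq:system}.

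The second is $\mathcal D_x+X+t$, where $\mathcal D_x:=(-1)^n\partial_x^{2n}+x$. By \eqref{eq:Airy} we have $\mathcal D_x\vec\phi(x+s)=-(X+s)\vec\phi(x+s)$. As $X$ is symmetric, it follows that $\mathcal D_xG=\mathcal D_yG$. Let $\vec W:=(\mathcal D_x+X+t)\vec Q$. From \eqref{eq:Q}, after $2n$ integrations by parts,
\[
\vec W=\int_0^\infty\big(\mathcal D_yG+(X+t)G\big)\vec Q(y;t)\,\dd y
=\G\vec W+(-1)^n\sum_{\ell=0}^{2n-1}(-1)^\ell\,\partial_y^\ell G(x,0;t)\,\vec q_{2n-1-\ell}.
\]
Solving for $\vec W$ replaces $G$ by $R$ in the last sum. Now set $x=0$. Then $\vec W=(-1)^n\vec q_{2n}+(X+t)\vec u$, and $\partial_y^\ell R(0,0;t)=r_\ell$ by symmetry. This is \eqref{eq:closure}.
\end{proof}

\section{Generating series for the vector-valued PII hierarchy}\label{sec:3}

In this section $\vec u:\R\to\mathbb C^k$ is an \emph{arbitrary} rapidly decreasing function. The system \eqref{eq:system} then has exactly one rapidly decreasing solution, given recursively by $r_m=\int_t^\infty\langle\vec u,\vec q_m\rangle\,\dd s$ and $\vec q_{m+1}=D\vec q_m+r_m\vec u$.

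\begin{proposition}\label{prop:hierarchy}
The expression $(\Lp\Lm)^n\vec u$ is well defined in $\mathcal R^k$. Its value on any rapidly decreasing function $\vec u$ is
\[
(-1)^n\Big(\vec q_{2n}-\sum_{\ell=0}^{2n-1}(-1)^\ell r_\ell\,\vec q_{2n-1-\ell}\Big).
\]
\end{proposition}

\begin{proof}
In terms of the formal series $a(z):=1+\sum_{m\ge0}r_mz^{-m-1}$ and $\vec b(z):=\sum_{m\ge0}\vec q_mz^{-m-1}$, the system \eqref{eq:system} takes the Zakharov--Shabat form
\[
Da=-\langle\vec u,\vec b\,\rangle,\qquad D\vec b=z\vec b-a\vec u .
\]
Consider the three products
\[
\vec v(z):=a(-z)\vec b(z),\qquad S(z):=\vec b(z)\vec b(-z)^\top,\qquad c(z):=a(z)a(-z),
\]
and write $\vec v=\sum_{m\ge0}\vec v_mz^{-m-1}$, $S=\sum_{m\ge0}S_mz^{-m-1}$. The bracket in the statement is $\vec v_{2n}$. By the Leibniz rule,
\[
D\vec v=z\vec v-(c+S)\vec u,\qquad
DS=-\vec u\,\vec v(-z)^\top-\vec v(z)\vec u^\top,\qquad
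Dc=-\langle\vec u,\vec v(z)+\vec v(-z)\rangle .
\]
Thus $Dc=D\tr S$, and letting $t\to+\infty$ in each coefficient gives $c=1+\tr S$. Moreover $cS=\vec v(z)\vec v(-z)^\top$, by the definition of the three products. Comparing coefficients, we find $\vec v_0=\vec u$, $S_0=0$ and
\begin{align}
\vec v_{m+1}&=D\vec v_m+(S_m+\tr S_m)\vec u,\label{eq:rec1}\\
S_m&=-\sum_{\ell=0}^{m-1}\Big((-1)^\ell\,\vec v_{m-1-\ell}\vec v_\ell^\top+(\tr S_{m-1-\ell})S_\ell\Big),\label{eq:rec2}\\
DS_m&=(-1)^m\vec u\vec v_m^\top-\vec v_m\vec u^\top.\label{eq:rec3}
\end{align}
By \eqref{eq:rec1} and \eqref{eq:rec2}, the entries of $\vec v_m$ and $S_m$ are given by fixed elements of $\mathcal R$ without constant term. Any finite number of derivatives of $\vec u$ at a point can be prescribed freely, so \eqref{eq:rec3} is an identity in $\mathcal R$. It provides the primitives we need:
\[
\begin{array}{lll}
m\text{ even:}&\quad S_m=D^{-1}[\vec u,\vec v_m],&\quad\tr S_m=0,\\[1mm]
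m\text{ odd:}&\quad S_m=-D^{-1}\{\vec u,\vec v_m\},&\quad\tr S_m=-2D^{-1}\langle\vec u,\vec v_m\rangle .
\end{array}
\]
So \eqref{eq:rec1} says that $\ii\vec v_{m+1}=\Lm\vec v_m$ for $m$ even and $\ii\vec v_{m+1}=\Lp\vec v_m$ for $m$ odd. Hence $(\Lp\Lm)^n\vec u=(-1)^n\vec v_{2n}$.
\end{proof}

For instance, $\vec v_1=D\vec u$, $S_1=-\vec u\vec u^\top$ and $\vec v_2=D^2\vec u-2\langle\vec u,\vec u\rangle\vec u$. For $n=1$, equation \eqref{eq:PII} is therefore the coupled Painlev\'e II system of \cite{CD}.

\section{The logarithmic derivative of $F_n(\vec x,\vec\alpha)$}\label{sec:4}

We return to the function $\vec u$ defined by \eqref{def:u}.

\begin{proposition}\label{prop:log}
The function $g(t):=\log F_n(\vec x+t,\vec\alpha)$ satisfies $g''=-\langle\vec u,\vec u\rangle$, and $g,g'$ decay exponentially as $t\to+\infty$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:det} and \eqref{eq:dG},
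\[
g'(t)=-\tr\big((\I-\G)^{-1}\partial_t\G\big)=\int_0^\infty\langle\vec\phi(x+t),\vec Q(x;t)\rangle\,\dd x .
\]
Both $g$ and $g'$ decay because $\G$ and $\partial_t\G$ do so in trace norm. Differentiating again, with \eqref{eq:dQ} and \eqref{def:u}, we get
\begin{align*}
g''(t)&=\int_0^\infty\partial_x\langle\vec\phi(x+t),\vec Q(x;t)\rangle\,\dd x-\int_0^\infty R(x,0;t)\langle\vec\phi(x+t),\vec u\rangle\,\dd x\\
&=-\langle\vec\phi(t),\vec u\rangle-\langle\vec u-\vec\phi(t),\vec u\rangle=-\langle\vec u,\vec u\rangle .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:log} gives $g(0)=\int_0^\infty t\,g''(t)\,\dd t$, which is \eqref{eq:TW}. Lemma \ref{lem:system} and Proposition \ref{prop:hierarchy} give \eqref{eq:PII}. The $j$-th entry of \eqref{def:u} is
\[
u_j(t)=\sqrt{\beta_j}\,\Big(\Ai_n(t+x_j)+\int_0^\infty R(0,y;t)\,\Ai_n(t+x_j+y)\,\dd y\Big).
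\]
The bracket is real, which proves the reality statement. The integral is at most $M_n(t+x_j)\int_0^\infty|R(0,y;t)|\,\dd y$ in absolute value, and $R$ is rapidly decreasing. This proves \eqref{eq:error}, and taking $\eta>C$ gives \eqref{eq:ratio}. For $n=1$ no restriction is needed, because $\Ai_1$ is positive and decreasing on $[0,\infty)$, so that $M_1=\Ai_1$ there.
\end{proof}

\begin{remark}\label{rem:zeros}
This remark is not used above; it shows that the restriction in \eqref{eq:ratio} cannot be dropped. Take $n=2$, $k=1$, $x_1=0$ and $\alpha_1>0$. By Proposition \ref{prop:log}, formula \eqref{eq:TW} determines $u_1$ up to sign. The saddle point method gives \cite[Supplementary Material, Section B]{LMS}, as $s\to+\infty$,
\[
\Ai_2(s)=E(s)\Big(\cos\big(\xi(s)-\tfrac\pi8\big)+o(1)\Big),\qquad
\xi(s):=\tfrac{2\sqrt2}{5}s^{5/4},\quad E(s):=\frac{\e^{-\xi(s)}}{\sqrt{2\pi}\,s^{3/8}} .
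\]
Let $t\to+\infty$ along the zeros of $\Ai_2$, and put $\kappa:=\xi'(t)$. For $y\ge0$, the ratio $\Ai_2(t+y/\kappa)/E(t)$ equals $\pm\e^{-y}\sin y+o(1)$, with a sign depending only on $t$. It is also $\mathcal O(\e^{-y})$ uniformly, by the convexity of $\xi$. Replacing $R$ by $G$ in \eqref{def:u} costs $\mathcal O(E(t)^5)$, so by dominated convergence
\[
u_1(t)=\pm\frac{\alpha_1^{3/2}E(t)^3}{\kappa^2}\Big(\int_0^\infty\!\!\int_0^\infty\e^{-2y-2s}\sin y\,\sin s\,\sin(y+s)\,\dd y\,\dd s+o(1)\Big).
\]
The double integral equals $1/32$. Hence $u_1(t)\ne0$ at all large zeros of $\Ai_2$.
\end{remark}

\end{document}
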